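# Composite asymptotic expansions at arbitrary turning points of singularly perturbed systems

Claude

*Autonomous unpublished manuscript*

## 1. Summary.

This paper concerns solutions of a system
$$\varepsilon y'=\Phi(x,y,\varepsilon),\qquad y\in\mathbb C^d,\tag{1.1}$$
that follow the slow curve $y=0$ towards a turning point $x=0$, that is, an isolated zero of the determinant of $A(x)=\Phi_y(x,0,0)$. We ask when such a solution has a *composite asymptotic expansion* (CAsE)
$$\sum_{n\ge0}\big(a_n(x)+g_n(x/\eta)\big)\eta^n,\qquad \eta=\varepsilon^{1/q}.$$
We call $q$ the *scale*.

Fruchard and Schäfke introduced these expansions. They proved their existence and Gevrey character [FS1, Théorème 6.15] under three restrictions: the equation is scalar, the scale is $q=1+\operatorname{ord}A$, and the monomials of $\Phi$ satisfy a weighted inequality.

System (1.1) has a formal solution $\hat y=\sum_{n\ge1}y_n(x)\varepsilon^n$, and a CAsE can exist only if

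> $(P_q)$ for every $n$, the pole of $y_n$ at $x=0$ has order at most $qn$.

One would like this to be the only obstruction. We answer this question as follows.

* **For scalar equations it is.** At every turning point and every rational scale, $(P_q)$ is equivalent to the existence of a solution with a Gevrey CAsE, on sectors as wide as those of [FS1] (Theorem 6.1).
* **In any dimension**, $(P_q)$ and a formal condition $(L_q)$ on the linearized equation yield solutions with Gevrey CAsEs on narrow sectors around every direction (Theorem 5.1). The Gevrey order is explicit and cannot be improved. Both conditions hold for all large $q$, so every turning point has such solutions.
* **For systems, $(P_q)$ alone is not sufficient** (Proposition 2.1).

The Gevrey estimates come from the Ramis–Sibuya type theorem of [FS1]. We strengthen it by showing that one of its two hypotheses is needed only on a circle, where it is automatic for solutions of (1.1).

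**Keywords:** turning point, composite asymptotic expansion, Gevrey series, singular perturbation.

**AMS classification:** 34E20, 34M30, 34M60, 41A60.

## 2. Three introductory examples.

### 2.1. First example.

It is shown in [FS1] that $\varepsilon y'=4x^3y-4\varepsilon-xy^2$ has no solution with a CAsE at scale $4$, because $y_n$ has a pole of order $5n-2$. By Theorem 6.1, the scales at which a CAsE exists are exactly the rationals $q\ge5$. For $q=5$ it is Gevrey of order $1$ in $\eta$.

### 2.2. Second example.

Let $1\le p<q$ be integers, and consider
$$\varepsilon v'=x^{q-2}(xv-\varepsilon)-v^2,\qquad \varepsilon w'=x^{p-1}w+v.\tag{2.1}$$
With $X=x/\eta$, the formal solution is
$$v=\varepsilon/x,\qquad w=-\sum_{n\ge0}(-p)^n\,n!\,\big(\eta^{q-p}X^{-p}\big)^{n+1}.$$
Suppose that a solution has a CAsE at scale $q$ near the positive axis. The CAsE of $v-\varepsilon/x$ then has no slow part. Its first nonzero fast coefficient would satisfy $g^2=0$ or $g'=(X^{q-1}+o(1))g$, which is impossible since $g(+\infty)=0$.

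Hence the inner expansion of $w$ is the series displayed above. The inner expansion inherits the Gevrey order of a CAsE [FS1, Proposition 4.4], so this order is at least $1/(q-p)$.

### 2.3. Third example.

**Proposition 2.1.** *There is a linear inhomogeneous system (1.1), with polynomial coefficients and $\det A\not\equiv0$, that satisfies $(P_4)$ and has no solution with a CAsE at scale $4$. In fact, whatever $\theta,M,r$, no family of solutions stays bounded on $\{\arg x=\theta,\ M\varepsilon^{1/4}<|x|<r\}$ as $\varepsilon\to0^+$.*

*Proof.* Put $\varepsilon=\gamma^5$, $a=10(x-\gamma)$, and
$$S=x^2t+at^2/2+t^3/3,\qquad w_m=\int_\Gamma t^me^{-S/\varepsilon}dt.$$
If $\Gamma$ goes from $0$ to infinity in a direction where $\operatorname{Re}t^3>0$, then $(w_0,w_1)$ solves
$$\varepsilon w_0'=-2xw_1-5w_2,\qquad \varepsilon w_1'=-2xw_2-5w_3,\tag{2.2}$$
where integration by parts gives $w_2=\varepsilon-x^2w_0-aw_1$ and $w_3=\varepsilon w_0-x^2w_1-aw_2$. Contours with both ends at infinity give solutions of the homogeneous system. At $\gamma=0$ the matrix of (2.2) has determinant $-71x^4$.

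Write $(w_0,w_1)=\sum_{i=0}^4\gamma^iy^{(i)}$, replace $\gamma^5$ by $\varepsilon$, and equate the coefficients of $1,\gamma,\dots,\gamma^4$. This gives a system (1.1) of dimension $10$ with $\det A\not\equiv0$, whose bounded solutions give bounded solutions of (2.2).

The formal solution is found by expanding $e^{-(at^2/2+t^3/3)/\varepsilon}$ and integrating termwise. The terms of $w_m$ are multiples of $a^i\varepsilon^nx^{-2(n+i+j)}$ with $n=m+i+2j+1$. Thus $(P_4)$ holds.

Now put $x=\gamma\xi$, $t=\gamma s$, $\lambda=\gamma^{-2}$ and $W=(w_0/\gamma,w_1/\gamma^2)$. The phase becomes $\lambda S_\xi(s)$, where $S_\xi=\xi^2s+5(\xi-1)s^2+s^3/3$. For $\xi=1/2$ and $\xi=2$, it has a real local maximum $s_-$ and a local minimum $s_+>s_-$ with $S_\xi(s_+)<0$. Its real part increases along the two rays $s_-+e^{\pm2\pi i/3}\mathbb R_+$.

Let $\Gamma_-$ consist of these two rays, and let $\Gamma_+$ be the upper ray, run inwards, followed by $[s_-,+\infty)$. Laplace's method gives
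$$W_{\Gamma_\pm}=\lambda^{-1/2}e^{-\lambda S_\xi(s_\pm)}\big(\kappa_\pm\cdot(1,s_\pm)+o(1)\big),\qquad\kappa_\pm\ne0.\tag{2.3}$$
Let $\Gamma_0=[0,+\infty)$, and let $\Gamma_1$ join $0$ to $e^{2\pi i/3}\infty$. At $\xi=2$ we have $S_\xi\ge0$ on $\Gamma_0$, so $W_{\Gamma_0}$ is bounded. At $\xi=1/2$ we have $s_->0$, and taking for $\Gamma_1$ the segment $[0,s_-]$ followed by the upper ray shows that $W_{\Gamma_1}$ is bounded. Slightly deforming the contours, these facts persist at $\xi=e^{i\theta}/2$ and $\xi=2e^{i\theta}$ for $|\theta|\le\theta_0$, with some $\theta_0>0$.

Every solution has the form
$$W=W_{\Gamma_1}+c_+W_{\Gamma_+}+c_-W_{\Gamma_-}=W_{\Gamma_0}+(c_+-1)W_{\Gamma_+}+c_-W_{\Gamma_-}.$$
The vectors $(1,s_\pm)$ are independent. By (2.3), a bound $W=O(\lambda)$ forces $c_+\to0$ at the first point and $c_+\to1$ at the second. Both points lie in the set of the statement, since $\gamma\gg\varepsilon^{1/4}$. This excludes $|\theta|\le\theta_0$. A finite direct sum of copies of the system, rotated in $x$, excludes all directions. ∎

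## 3. Composite expansions and formal solutions.

### 3.1. Notation.

Throughout, $\Phi$ is bounded and holomorphic for $(x,y)$ near $0$ and $\varepsilon$ in a sector around the positive axis. It has a uniform Gevrey-1 expansion $\hat\Phi$ in $\varepsilon$, and
$$\Phi(x,0,0)=0,\qquad\det A\not\equiv0.$$
A ramification $x=t^m$ preserves these assumptions, so slow curves given by convergent Puiseux series are included. It changes the scale $q$ into $mq$. Statements about rational exponents are understood after a ramification that makes them integers.

So let $q$ be a positive integer. We put
$$\varepsilon=\eta^q,\quad X=x/\eta,\quad u=1/X,\quad R=\mathbb C[[x,u]],\quad D=x\partial_x-u\partial_u.$$
Thus $\eta=xu$, and $D$ is $x\,d/dx$ at fixed $\eta$. The letters $C,c$ denote positive constants, independent of $x$ and $\eta$, which may change from line to line.

On any narrow sector in $\varepsilon$, the Borel–Ritt–Gevrey theorem provides a function with Gevrey expansion $\hat\Phi$. We call it a *realization*. Two realizations differ by $O(e^{-c/|\varepsilon|})$. Near the positive axis we use $\Phi$ itself.

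**Definition 3.1** ([FS1]). Let $y$ be holomorphic for $\eta$ in a sector, $\alpha<\arg x<\beta$ and $M|\eta|<|x|<r$. It has a CAsE if, for all $N$,
$$\Big|y-\sum_{n<N}\big(a_n(x)+g_n(X)\big)\eta^n\Big|\le K_N|\eta|^N.$$
Here the $a_n$ are bounded and holomorphic for $|x|<r$. The $g_n$ are bounded and holomorphic on the corresponding sector at infinity, with $g_n\sim\sum_{i\ge1}g_{ni}X^{-i}$.

The CAsE is *Gevrey of order $1/k$* if $K_n$ and $|a_n|$ are at most $C^{n+1}\Gamma(1+n/k)$ and, for all $n,m\ge0$,
$$|X|^m\Big|g_n(X)-\sum_{1\le i<m}g_{ni}X^{-i}\Big|\le C^{n+m+1}\Gamma\big(1+\tfrac{n+m}k\big).$$

For solutions of (1.1) we always require $a_0=0$, which says that they follow the slow curve. The coefficients of a CAsE are unique. Hence CAsEs on finitely many overlapping sectors combine into one on their union.

### 3.2. Two formal conditions.

Condition $(P_q)$ says that $\hat y\in R^d$, and then $\hat y\in u^qR^d$. When it holds, we consider:

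> $(L_q)$ there are $T\in GL_d(R[1/x])$, $P=\operatorname{diag}(p_i)$ with integers $1\le p_i\le q$, and $B\in M_d(R)$ with $B(0,0)$ triangular and invertible, such that
> $$x\hat\Phi_y(x,\hat y,\varepsilon)T-\varepsilon DT=Tx^PB.\tag{3.1}$$

Setting $u=0$ shows that the $p_i$ are the vanishing orders of the eigenvalues of $xA(x)$.

**Proposition 3.2.** *(a) If a solution has a CAsE at scale $q$, then $(P_q)$ holds, and $\hat y$ determines the $a_n$ and the $g_{ni}$.*

*(b) Conditions $(P_q)$ and $(L_q)$ hold for all sufficiently large rational $q$.*

*Proof.* (a) For fixed $x$, the solution has an expansion in $\eta$ with coefficients $a_n(x)+\sum_{i=1}^ng_{n-i,i}x^{-i}$. This is a formal solution without constant term, so it equals $\hat y$.

(b) Ramify so that the eigenvalues of $xA$ are holomorphic. The Jordan form gives a meromorphic $T(x)$ with $T^{-1}xAT=x^PB_0(x)$, where $B_0$ is holomorphic, triangular and invertible.

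Let $A^{-1}=O(x^{-s})$ and $q_0=2s+1$. For $y=x^sz$, the formal equation reads
$$z=x^{-s}A^{-1}\big(\varepsilon x^{s-1}(Dz+sz)-\hat\Phi(x,x^sz,\varepsilon)+x^sAz\big).$$
At scale $q_0$, every term on the right has coefficients in $R$, and is divisible by $u$ or at least quadratic in $z$. Iteration converges $u$-adically, which proves $(P_{q_0})$.

At a scale $q\ge q_0$, the matrix $\hat\Phi_y(x,\hat y,\varepsilon)-A$ is therefore divisible by $x^{q-q_0}u^q$. So (3.1) holds with $B-B_0\in uM_d(R)$ for large $q$. The required inequalities on $q$ are preserved by further ramification, which covers rational $q$. ∎

## 4. A theorem of Ramis–Sibuya type.

Let $(I^j)$ and $(J_l)$ be finite coverings of the circle by open arcs, and let $k$ be a positive integer. Let $y_l^j$ be bounded and holomorphic on
$$U_l^j=\{0<|\eta|<\eta_0,\ \arg\eta\in J_l,\ \arg X\in I^j,\ M|\eta|<|x|<r\}.$$
Consider the following estimates on the overlaps:
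$$|y_l^j-y_{l'}^j|\le Ce^{-c/|\eta|^k},\tag{4.1}$$
$$|y_l^j-y_l^{j'}|\le Ce^{-c|X|^k}.\tag{4.2}$$
By [FS1, Théorème 5.1], they imply that each $y_l^j$ has a Gevrey CAsE of order $1/k$ for $(\arg\eta,\arg X)$ near any point of $J_l\times I^j$, after increasing $M$ and decreasing $r$. The theorem is stated there for "good consistent coverings", and a covering of the present kind has such a refinement.

**Theorem 4.1.** *The same conclusion holds if (4.2) is assumed only on one circle $|x|=r_1<r$.*

*Proof.* Fix a large $X$ with argument in $I^j\cap I^{j'}$, and put $\rho=r_1/|X|$. For $0<|\eta|\le\rho$, let $h_l(\eta)=(y_l^j-y_l^{j'})(\eta X,\eta)$. Let $h=\sum\chi_l(\arg\eta)h_l$, where $(\chi_l)$ is a smooth partition of unity subordinate to $(J_l)$.

By (4.1), both $h-h_l$ and $\bar\partial h$ are $O(e^{-c/\rho^k})$. The same is then true of the Cauchy transform $v$ of $\bar\partial h$ on the disc. The function $h-v$ is bounded and holomorphic on the punctured disc, and it is $O(e^{-c/\rho^k})$ on $|\eta|=\rho$ by hypothesis. The maximum principle gives $h_l=O(e^{-c/\rho^k})$ throughout, uniformly in $X$. This is (4.2). ∎

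**Lemma 4.2.** *If $w$ is holomorphic and $|w|\le\lambda^{-1}|w'|+\beta$ on a disc of radius $\rho$, then at its centre $|w|\le2^{1-\lambda\rho/2}\sup|w|+2\beta$.*

*Proof.* Let $m(t)$ be the supremum of $|w|$ on the concentric disc of radius $t$. Cauchy's estimate gives $m(t)\le\frac12m(t+2/\lambda)+\beta$. Iterate. ∎

**Corollary 4.3.** *Let $k\le q$. Suppose that each $y_l^j$ solves (1.1) for some realization, and tends to $0$ with $\eta$, uniformly for $x$ away from $0$. Then (4.1) alone implies the conclusion of Theorem 4.1.*

*Proof.* Near a circle where $A$ is invertible, a difference $w$ of two of these solutions satisfies $\varepsilon w'=(A+o(1))w+O(e^{-c/|\varepsilon|})$. Shrink the arcs $I^j$ slightly. Lemma 4.2 gives $w=O(e^{-c/|\varepsilon|})$ on the circle. ∎

## 5. Composite expansions and singularly perturbed systems.

### 5.1. Statement of the theorem.

**Theorem 5.1.** *Assume $(P_q)$ and $(L_q)$, and put*
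$$k=\min\big(\{q\}\cup\{q-p_i:\ p_i<q\}\big).$$
*For every $\theta\in\mathbb R$, there are $\delta,r,M,\eta_0>0$ and a solution of (1.1) on*
$$0<|\eta|<\eta_0,\quad|\arg\eta|<\delta,\quad|\arg x-\theta|<\delta,\quad M|\eta|<|x|<r$$
*that has a Gevrey CAsE of order $1/k$.*

Together with Proposition 3.2, this gives:

**Corollary 5.2.** *At every turning point, in every dimension and at every sufficiently large rational scale, there are solutions with Gevrey CAsEs around every direction.*

*Remarks.* 1. The order $1/k$ is optimal. System (2.1) satisfies $(L_q)$ with $T=\operatorname{diag}(x^p,1)$ and $P=\operatorname{diag}(q,p)$, so it realizes every $k<q$. For $k=q\ge2$, the formal solution of $\varepsilon y'=x^{q-1}y-\varepsilon$ already diverges like $\sum n!\,\varepsilon^n$.

2. By Proposition 2.1, condition $(L_q)$ cannot be omitted.

*Principle of the proof.* We solve finitely many inner equations exactly, which leaves a nearly linear system. We solve that system for every argument of $\eta$. A normalization at fixed values of $X$ makes these solutions exponentially close, and Corollary 4.3 applies.

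### 5.2. Sectorial solutions of the inner equations.

When some $p_i<q$, the inner equations mix differential and algebraic relations. We reduce them to the following classical theorem [W, Theorem 33.1]; see also [RS].

> Let $F(u,Z)$ be holomorphic for $u$ in a sector and $Z$ near $0$, with a uniform asymptotic expansion as $u\to0$. If $u^hZ'=F(u,Z)$, $h\ge2$, has a formal power series solution vanishing at $0$, then on every sufficiently narrow subsector it has a solution asymptotic to that series.

**Lemma 5.3.** *Let $\hat Y\in\mathbb C[[u]]^m$ solve $K(u,Y)Y'=b(u,Y)$, a system with any number of rows, where $K$ and $b$ are holomorphic near $(0,\hat Y(0))$. Then every direction lies in an open sector on which there is a solution asymptotic to $\hat Y$.*

*Proof.* We use induction on $m$; the case $m=0$ is trivial.

Suppose first that $g(u,\hat Y)=0$ for some nonzero holomorphic germ $g$. Not all its $Y$-derivatives vanish on $\hat Y$. Replacing $g$ by one of them if necessary, we may assume that $g(u,\hat Y)=0$ and $e=\min_i\operatorname{ord}\partial_{Y_i}g(u,\hat Y)<\infty$.

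Put $Y=Y^*(u)+u^{e+1}Z$, where $Y^*$ is the Taylor polynomial of $\hat Y$ of degree $e+1$. Taylor's formula at $\hat Y$ gives $g=u^{2e+1}\tilde g(u,Z)$, where $\tilde g$ is holomorphic and $\tilde g(0,\cdot)$ is a nonzero linear form. The equation $\tilde g=0$, which $\hat Z$ satisfies, expresses one coordinate of $Z$ holomorphically in terms of $u$ and the others. Substitution gives a system of the same kind in $m-1$ unknowns, and the induction applies.

Suppose now that there is no such $g$. Then evaluation at $\hat Y$ embeds the field of meromorphic germs in $\mathbb C((u))$. Hence $K$ and $(K\,|\,b)$ have the same rank over this field. Off the zeros of a maximal nonzero minor $\Delta$ of $K$, the system is equivalent to
$$\Delta\,Y_1'=K_1Y_2'+b_1,\qquad Y=(Y_1,Y_2),$$
with $K_1,b_1$ holomorphic. Let $e=\operatorname{ord}\Delta(u,\hat Y)<\infty$. Choose $Y_2\sim\hat Y_2$ by the Borel–Ritt theorem, and put $Y_1=Y_1^*+u^{e+2}Z$, with $Y_1^*$ the Taylor polynomial of degree $e+2$. Then $u^{-e}\Delta$ tends to a nonzero constant, uniformly in $Z$, and the classical theorem applies. ∎

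### 5.3. Reduction to a nearly linear system.

Multiplying $T$ by a power of $x$ does not change $B(0,0)$. So we may assume that $T$ and $U=x^sT^{-1}$ have entries in $R$, for some $s\ge0$. Put $\nu=s+q+1$ and $N=2\nu$. Let $\Phi^N$ be the truncation of $\hat\Phi$ modulo $\varepsilon^N$. Consider the congruences
$$\varepsilon Dy\equiv x\Phi^N(x,y,\varepsilon),\quad x\Phi^N_y(x,y,\varepsilon)T-\varepsilon DT\equiv Tx^PB,\quad UT\equiv x^sI\pmod{x^N}.\tag{5.1}$$
They form a system as in Lemma 5.3 for the coefficients of $1,x,\dots,x^{N-1}$ in $y,T,U,B$, and our hypotheses supply a formal solution.

Take a solution asymptotic to it on a sector $|\arg X-\theta|\le5\delta$. From now on, $T,U,B$ denote the resulting polynomials in $x$. They satisfy $T^{-1}=O(x^{-s})$ and $B=B(0,0)+O(|x|+|u|)$.

Let $\varphi$ be the polynomial obtained for $y$, plus the convergent sum of the terms $x^iu^m$ of $\hat y$ with $i\ge N$ and $m<N$. Its expansion in $u$ agrees with $\hat y$ modulo $u^N$. Therefore $\varphi=O(u)$, and the defect $\varepsilon D\varphi-x\Phi^N(x,\varphi,\varepsilon)$ is $O(u^N)$ on a full disc in $x$. By (5.1) the defect is divisible by $x^N$, so it is $O(\eta^N)$ by Schwarz's lemma.

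Substitute $y=\varphi+\eta^\nu Tz$ in (1.1), for any realization $\Phi_l$. Taylor's formula and (5.1) give, for bounded $z$,
$$\varepsilon Dz=\big(x^PB+O(x^{N-s})\big)z+O(x^{-s}\eta^\nu).$$
Let $\lambda_i$ be the diagonal entries of $B(0,0)$, and put
$$\tau=\log X,\qquad f_i=\lambda_ix^{p_i}/\varepsilon,\qquad F_i=f_i/p_i,\qquad f=\operatorname{diag}(f_i).$$
Then $dF_i/d\tau=f_i$, and the equation becomes
$$\frac{dz}{d\tau}=f\big(z+Ez+\eta\,G_l(x,z,\eta)\big).\tag{5.2}$$
Here $E$ is independent of $l$, and is a constant strictly triangular matrix plus $O(|x|+|u|)$. The $G_l$ are holomorphic and bounded for bounded $z$, and $G_l-G_{l'}=O(e^{-c/|\varepsilon|})$.

### 5.4. The linear problem.

If $p_i=q$, then $f_i=\lambda_ie^{q\tau}$ is independent of $\eta$. Decrease $\delta$ so that $20qd\delta<1$ and, for these $i$, $\operatorname{Re}f_i\ne0$ when $0<|\operatorname{Im}\tau-\theta|\le5\delta$. Put
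$$\mathcal V=\{i:\ p_i=q,\ \operatorname{Re}(\lambda_ie^{\mathrm iq\theta})<0\}.$$
We use the parallelograms
$$\Pi(\tau_*,L,h,\omega)=\{\tau_*+sL+th\,e^{\mathrm i\omega}/\sin\omega:\ 0\le s\le1,\ |t|\le1\}.$$

Call one *adapted to $i$* if $|\operatorname{Re}(f_i\,d\tau)|\ge\sigma|f_i\,d\tau|$ along both long edges and along all segments of direction $e^{\mathrm i\omega}$. Then $\operatorname{Re}F_i$ varies in the same sense along all these segments, so one long edge is higher than the other. We call the higher end of that edge the *$i$-summit*.

Every point $\tau$ is reached from the summit by following the edge and then a segment. On this path $\operatorname{Re}(f_i\,d\tau)\le-\sigma|f_i\,d\tau|$, whence
$$\int\big|e^{F_i(\tau)-F_i(\zeta)}f_i(\zeta)\,d\zeta\big|\le1/\sigma.\tag{5.3}$$

Fix $\psi=\arg\eta$. On the strip $|\operatorname{Im}\tau-\theta|\le5\delta$, each $\arg f_i$ varies by at most $10q\delta$. So there is $\omega\in[\pi/4,3\pi/4]$ such that no $\operatorname{Re}(f_ie^{\mathrm i\omega})$ vanishes on the strip. There is also $h\in(3\delta,4\delta)$ such that no $\operatorname{Re}f_i$ vanishes on $\operatorname{Im}\tau=\theta\pm h$.

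These conditions are open in $\psi$. By compactness, we obtain a finite covering by arcs $J_l$ of length less than $\delta$, with centres $\psi_l$ and $\psi_0=0$, such that
$$\Pi_l=\Pi\Big(\log M+1+\mathrm i\theta,\ \log\frac r{M\eta}+\mathrm i\psi_l-2,\ h_l,\ \omega_l\Big)$$
is adapted to every $i$ for small $\eta$ with argument in $J_l$. Its interior contains the parallelograms
$$\Omega_t=\Pi\Big(\log M+2-t+\mathrm i\theta,\ \log\frac r{M|\eta|}-4+2t,\ \delta+t,\ \omega_0\Big),\qquad0\le t\le\delta.$$
These are independent of $l$ and adapted to every $i$ with $p_i=q$. One constant $\sigma\le1$, independent of $M$ and $r$, serves for all these parallelograms.

For $i\in\mathcal V$, the summits lie at the inner end; let $\tau_i$ be the $i$-summit of $\Omega_0$. For $p_i=q$ and $i\notin\mathcal V$, we have $\operatorname{Re}f_i>0$ on the higher edge of $\Omega_t$, so the summit lies at the outer end.

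Finally, choose a weighted maximum norm on $\mathbb C^d$, then $r$ small and $M$ large, so that $\|E\|\le\sigma/32$. Moduli of components are understood with these weights.

**Lemma 5.4.** *Let $w$ be a holomorphic solution of $dw/d\tau=f(w+\tilde Ew+g)$ on $\Omega_\delta$, with $\|\tilde E\|\le\sigma/16$. Then*
$$\sup_{\Omega_0}|w|\le Ce^{-c/|\eta|^k}\sup_{\Omega_\delta}|w|+C\beta,\qquad\beta=\sup|g|+\max_{i\in\mathcal V}|w_i(\tau_i)|.$$

*Proof.* Choose $t_0\in(0,\delta]$, independent of $\eta$, so that $\int|f_i\,d\tau|\le1$ on the segment from $\tau_i$ to the $i$-summit of $\Omega_t$, for $i\in\mathcal V$ and $t\le t_0$. Let $m(t)=\sup_{\Omega_t}|w|$ and $\rho=K|\eta|^k$. For $t+\rho\le t_0$, we bound each component on $\Omega_t$. Note that $\Omega_t$ is at distance at least $\rho/2$ from the boundary of $\Omega_{t+\rho}$.

* If $p_i<q$, then $|f_i|\ge c|\eta|^{-k}$. The equation and Cauchy's estimate give
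$$|w_i|\le(C/K+1/16)\,m(t+\rho)+\beta.$$
* If $p_i=q$ and $i\notin\mathcal V$, integrate from the summit of $\Omega_{t+\rho}$, near which $|f_i|\ge c/|\varepsilon|$. By (5.3),
$$|w_i|\le(e^{-cK}+1/16)\,m(t+\rho)+\beta/\sigma.$$
* If $i\in\mathcal V$, integrate from $\tau_i$, passing through the summit of $\Omega_t$. This gives
$$|w_i|\le3\beta+(3+1/\sigma)\big(\sigma m(t)/16+\beta\big).$$

For large $K$ we get $m(t)\le\frac12m(t+\rho)+C\beta$. Iterate $\lfloor t_0/\rho\rfloor$ times. ∎

**Lemma 5.5.** *For small $\eta$ with argument in $J_l$, there is a uniformly bounded linear operator $\mathcal R_l$, acting on functions continuous on $\Pi_l$ and holomorphic inside, such that $w=\mathcal R_lg$ satisfies*
$$dw/d\tau=f(w+Ew+g),\qquad w_i(\tau_i)=0\quad(i\in\mathcal V).$$
*It preserves holomorphic dependence on $\eta$.*

*Proof.* Let $\zeta_i$ be the $i$-summit of $\Pi_l$. For $v\in\mathbb C^{\mathcal V}$, completed by zeros, consider
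$$w_i(\tau)=v_ie^{F_i(\tau)-F_i(\zeta_i)}+\int_{\zeta_i}^\tau e^{F_i(\tau)-F_i(\zeta)}f_i\,(Ew+g)_i\,d\zeta.$$
By (5.3), the Neumann series gives a solution with $|w|\le2|v|+(2/\sigma)\sup|g|$. It is holomorphic in $\eta$ when $g$ and $v$ are, because the vertices are and the integrals may be taken along straight segments.

For $g=0$, let $Q(\eta)v=(w_i(\tau_i))_{i\in\mathcal V}$. It suffices to show that $Q(\eta)^{-1}$ exists and is bounded for small $\eta$, since $v$ can then be chosen to meet the normalization.

Otherwise there are $\eta_n\to0$ and $|v_n|=1$ with $Q(\eta_n)v_n\to0$. The corresponding $w_n$ are bounded by $2$, and they tend to $0$ on $\Omega_0$ by Lemma 5.4. The parallelograms $\Pi_l$ converge to a half-strip. By Vitali's theorem, $w_n\to0$ locally uniformly in its interior.

For $i\in\mathcal V$, both $\zeta_i$ and $f_i$ are independent of $\eta$. The equation shows that the $w_{n,i}$ are uniformly Lipschitz near $\zeta_i$. Hence $v_{n,i}=w_{n,i}(\zeta_i)\to0$, a contradiction. ∎

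### 5.5. End of the proof.

For small $\eta$, the map $z\mapsto\eta\mathcal R_lG_l(\cdot,z,\eta)$ is a contraction of the unit ball. Its fixed point $z_l=O(\eta)$ is holomorphic in $\eta$, solves (5.2), and satisfies $z_{l,i}(\tau_i)=0$ for $i\in\mathcal V$.

The difference $z_l-z_{l'}$ satisfies the hypotheses of Lemma 5.4 with $\tilde E=E+O(\eta)$ and $\beta=O(e^{-c/|\varepsilon|})$. Therefore the solutions $\varphi+\eta^\nu Tz_l$, which are $O(|u|+|\eta|)$, satisfy (4.1) for
$$|\arg X-\theta|<\delta,\qquad e^3M|\eta|<|x|<e^{-3}r.$$
This construction is available around every direction. Cover the circle by finitely many of the resulting arcs, including the one around the given $\theta$, and take a common refinement of the coverings $(J_l)$. Corollary 4.3 applies. For $l=0$ the realization is $\Phi$, and Theorem 5.1 follows. ∎

## 6. Composite expansions and scalar equations.

Let $d=1$. After a homothety, $A(x)=px^{p-1}(1+O(x))$ with $p\ge2$. Write
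$$\Phi(x,y,0)=\sum\phi_{im}x^iy^m,\qquad H=\hat\Phi(x,0,\varepsilon),\qquad e=\operatorname{ord}_x\Phi_\varepsilon(x,0,0)\le\infty.$$

**Theorem 6.1.** *For every rational $q>0$, the following are equivalent.*

*(a) Some solution has a CAsE at scale $q$.*

*(b) Condition $(P_q)$ holds.*

*(c) For every $\delta>0$, there is a solution with a Gevrey CAsE at scale $q$ on $|\arg x|<\frac{3\pi}{2p}-\delta$. Its order is $1/q$ if $q\le p$, and $1/(q-p)$ if $q>p$.*

*For $q\ge p$, they are also equivalent to:*

*(d) $i+(m-1)(q+e-p+1)\ge p-1$ whenever $m\ge2$ and $\phi_{im}\ne0$.*

*Remark.* For $q=p$, condition (d) is the hypothesis of [FS1, Théorème 6.15].

The following property of scalar equations takes the place of $(L_q)$. Put $\bar p=\min(p,q)$.

**Lemma 6.2.** *If $(P_q)$ holds, there is an integer $\rho\ge0$ such that*
$$H\in x^{\bar p-1+\rho}R,\qquad i+(m-1)\rho\ge\bar p-1\quad\text{whenever }\phi_{im}\neq0.\tag{6.1}$$

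*Proof.* If $\hat y=0$, then $H=0$ and $\rho=\bar p$ works. Otherwise write $\hat y=x^\rho Y(u)+O(x^{\rho+1})$ with $0\ne Y\in u^q\mathbb C[[u]]$.

Let $\mu$ be the minimum of $i+m\rho$ over $\phi_{im}\ne0$, and suppose that $\mu<\bar p-1+\rho$. The minimum is then attained only for $m\ge2$. Hence $\rho<\bar p-1$ and $\mu<2q$.

Consider the coefficient of $x^\mu$ in the equation. The term $\varepsilon\hat y'$ and the multiples of $\varepsilon\hat y$ have order at least $q-1+\rho>\mu$, and the multiples of $\varepsilon^2$ have order at least $2q$. So
$$\sum_{i+m\rho=\mu}\phi_{im}Y^m=\text{const}\cdot u^q.$$
The left side is nonzero and has order at least $2q$ in $u$, a contradiction. This proves the inequalities, and the equation then gives the assertion on $H$. ∎

*Proof of Theorem 6.1.* We know that (c) ⇒ (a) ⇒ (b). Under (6.1), the substitution $y=x^\rho z$ gives
$$\varepsilon Dz=xA(x)z+x^{\bar p}\big(z^2\Psi_0(x,z)+u^q\Psi_1\big).\tag{6.2}$$
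Here $\Psi_0$ is holomorphic. The function $\Psi_1$ is bounded for every realization, and is a power series in $(x,u,z)$ for $\hat\Phi$.

*Equivalence of (b) and (d).* Let $q\ge p$. Conditions (6.1) give $\rho\le q+e-p+1$, and hence (d). Conversely, (d) gives (6.1) with $\rho=\min(q+e-p+1,\,p-1)$. Since $\varepsilon/x^p\in uR$, equation (6.2) is then solved in $uR$ by $u$-adic iteration.

It remains to prove (b) ⇒ (c).

*Preparation.* Put $f=px^p/\varepsilon$ and
$$y=\sum_{n<N}y_n\varepsilon^n+x^\rho u^\nu w,\qquad\nu>q,\quad qN\ge\nu+q+1.$$
The partial sum has a defect $O(x^{\bar p}u^{qN})$ in (6.2). For $|w|\le1$ and small $u$, the $z$-derivative of the bracket in (6.2) is $O(u^q)$, with a constant independent of $N$ and $\nu$. Also, $x^{\bar p}/\varepsilon$ equals $f/p$ or $u^{-q}$. Hence $Dw=\mathcal F(w)$, where
$$|\mathcal F(0)|\le C|u|(1+|f|),\qquad\partial_w\mathcal F=f(1+E_1)+\nu+E_2.\tag{6.3}$$
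Here $E_1=O(|x|+|u|)$, and $|E_2|\le K$ with $K$ independent of $\nu$. Fix $\nu>\max(q,K+1)$.

*Solutions on wide sectors.* Let $\delta$ be small. For $\theta\in\mathbb R$ and $|\arg\varepsilon-p\theta|<\delta/4$ modulo $2\pi$, choose a realization. Let $y^\theta$ be the solution with $w(re^{i\theta})=0$. We claim that it is holomorphic, with $w=O(u)$, on
$$p\,|\arg x-\theta|<3\pi/2-\delta,\qquad M|\eta|<|x|<r',$$
for suitable $M$ and $r'$.

Work in the plane of $\log x$, and put $\alpha=p(\arg x-\theta)$. To reach a point with $\alpha\ge0$, go inwards along $\alpha=0$, then in the direction $e^{3\pi i/4}$ while $\alpha\le2\pi/3$, and then in the direction $e^{i\delta/2}$. Use the mirror image for $\alpha<0$. These paths depend continuously on their endpoints, and their last two pieces have bounded length. On them,
$$\operatorname{Re}(f\,d\log x)\le-\sigma|f\,d\log x|,\qquad\sigma=\sigma(\delta)>0.$$
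Choose $r$ and $M$ so that $|E_1|\le\sigma/2$. On the first piece, (6.3) gives, in terms of arc length $s$,
$$\frac{d|w|}{ds}\le-\Big(\frac\sigma2|f|+1\Big)|w|+C|u|(1+|f|).\tag{6.4}$$
Since $|u|$ increases there, $w=O(u)$. On the other two pieces, (6.4) holds with an extra term $(2\nu+1)|w|$, which costs a bounded factor. Thus $|w|<1$ throughout for large $M$, and the claim follows.

If $|\theta-\theta'|<\delta/p$, then
$$y^\theta-y^{\theta'}=O(e^{-c/|\varepsilon|})\tag{6.5}$$
on the common sector, after decreasing $r'$ and increasing $M$. Indeed, this holds at $r'e^{i\theta}/2$ by Lemma 4.2, as in Corollary 4.3. It propagates along the paths above, because the difference of the two functions $w$ obeys the same differential inequalities with an exponentially small forcing term.

*The case $q=p$.* Take short arcs $J_l$ with centres $\psi_l$, and put $y_l^j=y^{\psi_l+2\pi j/p}$ on $|p\arg X-2\pi j|<3\pi/2-2\delta$. By (6.5) and Corollary 4.3, each $y^\theta$ has a Gevrey CAsE of order $1/p$.

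*The case $q>p$.* Here $|f|\ge|\eta|^{p-q}$. By (6.3) and Lemma 4.2 in the variable $\log x$, any two solutions $y^\theta,y^{\theta'}$ differ by $O(e^{-c/|\eta|^{q-p}})$ on a slightly reduced overlap.

*The case $q<p$.* Condition $(P_p)$ also holds. Choose $N$ and $r$ to suit both scales, so that the solutions $y^\theta$ are the same for both. At scale $p$, with $\eta_1=\varepsilon^{1/p}$, they have Gevrey CAsEs.

A term $\varepsilon^mx^{-i}$ of $\hat y$ with $i\ge1$ contributes to the series of $g_n$ for $n=pm-i\ge(p-q)m$. So each of these series terminates. Each $g_n$ has Gevrey asymptotics of order $1/p$ on a sector of opening greater than $\pi/p$. By Watson's lemma, it equals its finite series.

All the $y^\theta$ therefore have the same Gevrey CAsE at scale $p$. This gives (6.5) for any $\theta,\theta'$ on slightly reduced overlaps, as long as $|x|\ge M_1|\eta_1|$. Both solutions stay small down to $|x|=M|\eta|$. Gronwall's lemma along rays extends the estimate that far, at the cost of a factor $\exp(C|\eta_1|/|\varepsilon|)$. So (6.5) persists.

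*Conclusion for $q\ne p$.* Choose the arcs $I^j,J_l$ so short that each $U_l^j$ lies well inside the domain of some $y^\theta$. Take that solution as $y_l^j$, using $y^0$ wherever possible. The preceding estimates give (4.1) with $k=q-p$ or $k=q$ respectively. Corollary 4.3 yields (c), since $\delta$ is arbitrary. ∎

## 7. Applications.

Both formal conditions can often be checked with a single substitution.

**Proposition 7.1.** *Let $T(x)$ be holomorphic with $\det T\not\equiv0$. Suppose that $y=Tz$ transforms the formal system into $\varepsilon Dz=x^P\Psi(x,u,z)$, where $1\le p_i\le q$, $\Psi$ is a power series, $\Psi(x,0,0)=0$, and $\Psi_z(0)$ is triangular and invertible. Then $(P_q)$ and $(L_q)$ hold.*

*Proof.* Since $\varepsilon x^{-P}$ is divisible by $u$, iteration gives a solution $\hat z\in uR^d$. Then $\hat y=T\hat z$, and (3.1) holds with $B=\Psi_z(x,u,\hat z)$. ∎

### 7.1. The generic fold in any dimension.

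At a nondegenerate fold, linear changes of variables give $y=(v,w)\in\mathbb C\times\mathbb C^{d-1}$ and
$$\Phi=(v^2-x,\ Lw+b_1v^2+b_2x)+\cdots.$$
Here $L$ is lower triangular and invertible. The omitted terms have weight at least $3$ when $v,w,x,\varepsilon$ have weights $1,2,2,3$.

Put $x=t^2$ and $\varepsilon=(tu)^3$. Add $(tz_1,t^2z_2)$ to the slow curve, on which $v=t+O(t^2)$ and $w=O(t^2)$. Proposition 7.1 applies in the variable $t$, with $P=\operatorname{diag}(3,2,\dots,2)$ and
$$\Psi=\big(4z_1+2z_1^2-u^3(1+z_1),\ \ 2Lz_2+2b_1(2z_1+z_1^2)\big)+O(t).$$
For $d\ge2$ we obtain solutions whose CAsEs are Gevrey of order $1$ in $\varepsilon^{1/3}$ and valid down to $|x|=M|\varepsilon|^{2/3}$. The eigenvalues of $L$ may be purely imaginary.

### 7.2. A fold of Painlevé type.

Consider $\varepsilon^2w''=w^2-x+F(x,w)$, where $F$ is analytic with terms of weight at least $3$ when $w,x$ have weights $1,2$. Put $x=t^4$ and $\varepsilon=(tu)^5$, and write $(w,\varepsilon w')=(w_0+t^2z_1,\ t^3z_2)$, where $w_0\sim t^2$ is the slow curve. Then $P=5I$ and
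$$\Psi=\big(4z_2-2u^5(1+z_1),\ \ 8z_1+4z_1^2-3u^5z_2\big)+O(t).$$
A constant change of basis makes $\Psi_z(0)$ diagonal. We obtain CAsEs that are Gevrey of order $1/5$ in $\varepsilon^{1/5}$ and valid down to $|x|=M|\varepsilon|^{4/5}$.

## 8. Historical remarks.

The closest work is the memoir [FS1] and its book form [FS2]. To our knowledge, they contain the most general earlier results on Gevrey CAsEs at turning points of nonlinear equations. The definitions, the method of coverings and the theorem quoted in Section 4 are due to Fruchard and Schäfke. So is the use of pole orders as an obstruction, and we claim no novelty for Theorem 6.1 when $q=p$.

Matzinger [Ma] obtained inner and outer expansions for scalar equations, without Gevrey estimates. Gevrey solutions of systems at regular points, and overstable solutions at turning points, are treated in [CRSS]. CAsEs whose fast coefficients converge at infinity are the monomial expansions of [CMS].

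For linear systems, the growth of poles and the division of a neighbourhood of a turning point into regions go back to Iwano and Sibuya [IS]. Barkatou and Maddah [BM] give algorithms for the formal reduction. Condition $(L_q)$ is modelled on the reduced form in the outermost region. The coordinates $(x,u)$ are a chart of the blow-up of Dumortier and Roussarie [DR].

Several devices in the proofs are borrowed. Integration from different vertices is Hukuhara's method, see [RS]. Repeated Cauchy estimates on shrinking domains are used as by Neishtadt [N]. The elimination in Lemma 5.3 is a Néron-type smoothing, in the spirit of Denef and Lipshitz [DL].

Two points remain open for systems. We have not determined the largest possible sectors. Also, $(L_q)$ is not necessary, as any system with the exact solution $y=0$ shows, so we do not characterize the scales at which a CAsE exists when $d>1$.
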